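# A one-page proof of the variation bound for the centered Hardy–Littlewood maximal function

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof that the discrete centered maximal function satisfies $\operatorname{var}Mf\le 6\operatorname{var}f$. We write $Mf$ as the maximum of two truncated maximal functions, each of which obeys a one-sided inequality between neighbouring integers. An optional refinement lowers the constant to $1+4\log 2<3.78$. Kurka's theorem on the real line follows with the same constant.

## 1. Introduction

For $f:\mathbb Z\to\mathbb R$ put
$$
Mf(n)=\sup_{r\in\mathbb Z,\ r\ge0}\ \frac1{2r+1}\sum_{k=n-r}^{n+r}|f(k)|,
\qquad
\operatorname{var}f=\sum_{n\in\mathbb Z}|f(n+1)-f(n)|.
$$

**Theorem 1.** *If $f:\mathbb Z\to\mathbb R$ has bounded variation, then $\operatorname{var}Mf\le 6\operatorname{var}f$.*

### Previous results

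The uncentered maximal operator does not increase variation. Aldaz and Pérez Lázaro [1] proved this on $\mathbb R$, and Bober, Carneiro, Hughes and Pierce [3] proved it on $\mathbb Z$.

For the centered operator on $\mathbb R$, Kurka [6] proved the variation bound with constant $240\,004$. Temur [9] adapted his method to $\mathbb Z$ and obtained Theorem 1 with the stated constant $294\,912\,004$. Bilz and Weigt [2] showed that the inequality on $\mathbb R$ implies the one on $\mathbb Z$ with the same constant.

The conjectured optimal constant is $1$. It is known for indicator functions and some other special classes [2, 4, 5]. For general $f$, the October 2026 paper [4] still quotes Kurka's bound, and I know of no smaller one. The recent endpoint bounds in higher dimensions [7, 8] use long multiscale arguments.

The Kurka–Temur proof divides the peaks of $Mf$ into essential and non-essential ones. It sorts the essential peaks by scale, position and two further alternatives, and then runs two inductions over scales.

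### What is new

The proof in Section 2 consists of two short lemmas and a telescoping sum. It needs no peaks, optimal radii, decomposition into scales, or induction, and it uses no outside result. The new ingredients are a truncation of each average at the largest value of $f$ on one half of the window, and a summable weight $W$ that controls the truncated averages.

Sections 3 and 4 are not needed for Theorem 1. They lower the constant to $1+4\log2$ and transfer it to $\mathbb R$. The conjectured constant $1$ is not proved here.

Some ingredients have precedents. Kurka and Temur compare windows with a common endpoint, and look for large values of $f$ on both sides of small ones. Bilz and Weigt write $Mf$ as a maximum of two auxiliary functions, which in their case are split by radius. Carneiro and Weigt [4] use one-sided difference bounds for indicator functions. Counting level crossings is standard.

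## 2. Proof of Theorem 1

In Sections 2 and 3, intervals are intervals of integers. We write $x_+=\max\{x,0\}$. Since $\operatorname{var}|f|\le\operatorname{var}f$, we may assume $f\ge0$. Note that $f$ is bounded.

Truncate each average at the maximum of $f$ on the right half of its window:
$$
T_r(n)=\frac1{2r+1}\sum_{k=n-r}^{n+r}\min\Big\{f(k),\ \max_{[n,n+r]}f\Big\},
\qquad R(n)=\sup_{r\ge0}T_r(n).
$$
Define $L(n)$ in the same way, using the left half $[n-r,n]$. Truncation never increases an average. Moreover, the maximum of $f$ on a window is attained in one of its halves, so one of the two truncations changes nothing. Hence
$$
Mf=\max\{L,R\}. \tag{1}
$$
Directly from the definition,
$$
f(n)=T_0(n)\le R(n)\le\sup_{k\ge n}f(k). \tag{2}
$$
Finally, put
$$
W(n)=\sup_{s<n<t}\frac{\big(\min\{f(s),f(t)\}-f(n)\big)_+}{t-s-1}.
$$

**Lemma 2.** *For every $n$ we have $R(n)\le\max\{f(n),\ R(n+1)+2W(n)\}$.*

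*Proof.* Let $r$ be such that $T_r(n)>f(n)$. Then $r\ge1$ and $\max_{[n,n+r]}f>f(n)$, so this maximum equals $f(t)$ for some $t\in[n+1,n+r]$. Thus $T_r(n)$ and $T_{r-1}(n+1)$ are truncated at the same height $f(t)$. The second window is the first with the points $n-r$ and $n-r+1$ removed. Therefore
$$
\begin{aligned}
T_r(n)-T_{r-1}(n+1)
&=\sum_{s=n-r}^{n-r+1}\frac{\min\{f(s),f(t)\}-T_r(n)}{2r-1}\\
&\le\sum_{s=n-r}^{n-r+1}\frac{\big(\min\{f(s),f(t)\}-f(n)\big)_+}{2r-1}.
\end{aligned} \tag{3}
$$
Each of the last two summands is at most $W(n)$: it vanishes if $s=n$, and otherwise $s<n<t$ with $t-s-1\le 2r-1$. So $T_r(n)\le R(n+1)+2W(n)$. ∎

**Lemma 3.** $\sum_n W(n)\le\frac12\operatorname{var}f$.

*Proof.* Call a pair $\{n,n+1\}$ a *$\lambda$-crossing* of $g$ if exactly one of $g(n)$, $g(n+1)$ exceeds $\lambda$. Let $N_\lambda(g)$ be the number of $\lambda$-crossings. Integrating pair by pair gives
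$$
\int_{\mathbb R}N_\lambda(g)\,d\lambda=\operatorname{var}g. \tag{4}
$$
A *$\lambda$-valley* is a nonempty finite interval $K=[a+1,b-1]$ such that $f\le\lambda$ on $K$ and $f(a),f(b)>\lambda$. Distinct $\lambda$-valleys are disjoint, and each has its own two crossings. Put $w_\lambda(n)=1/\#K$ if $n$ lies in a $\lambda$-valley $K$, and $w_\lambda(n)=0$ otherwise. Then $\sum_n w_\lambda(n)$ is the number of $\lambda$-valleys, which is at most $\frac12N_\lambda(f)$.

If $s<n<t$ and $f(n)\le\lambda<\min\{f(s),f(t)\}$, then $n$ lies in a $\lambda$-valley contained in $[s+1,t-1]$. In that case $w_\lambda(n)\ge1/(t-s-1)$. Hence $W(n)\le\int w_\lambda(n)\,d\lambda$. Sum over $n$ and use (4). ∎

*Proof of Theorem 1.* Since $R(n+1)\ge f(n+1)$, Lemma 2 gives
$$
\big(R(n)-R(n+1)\big)_+\le\big(f(n)-f(n+1)\big)_++2W(n).
$$
Use $2x_+=|x|+x$ on both sides and sum over $a\le n<b$. The linear terms telescope, leaving
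$$
\sum_{n=a}^{b-1}|R(n+1)-R(n)|
\le\sum_{n=a}^{b-1}|f(n+1)-f(n)|+(R-f)(b)-(R-f)(a)+4\sum_nW(n).
$$
By (2), we have $(R-f)(a)\ge0$ and $(R-f)(b)\le\sum_{n\ge b}|f(n+1)-f(n)|$. With Lemma 3, this gives
$$
\operatorname{var}R\le\operatorname{var}f+4\sum_nW(n)\le3\operatorname{var}f.
$$
By reflection, $\operatorname{var}L\le3\operatorname{var}f$. Finally, (1) gives $\operatorname{var}Mf\le\operatorname{var}L+\operatorname{var}R\le6\operatorname{var}f$. ∎

## 3. A smaller constant

**Theorem 4.** *Theorem 1 holds with $1+4\log2$ in place of $6$.*

*Proof.* We keep the notation of Section 2.

**Step 1: a sharper weight.** Let $c_r=1/(2r-1)$. If $n$ lies in the $\lambda$-valley $[a+1,b-1]$, put
$$
v_\lambda(n)=\sum_{i=0}^1c_{\max\{n+i-a,\ b-n\}}.
$$
Otherwise put $v_\lambda(n)=0$. Let $V(n)=\int v_\lambda(n)\,d\lambda$.

Consider the summand with $s=n-r+i$ in the last line of (3). If $f(n)\le\lambda<\min\{f(s),f(t)\}$, then $n$ lies in a $\lambda$-valley $[a+1,b-1]$ with $a\ge n-r+i$ and $b\le n+r$. Thus $c_r\le c_{\max\{n+i-a,\,b-n\}}$. Integrating over these $\lambda$ and summing over $i$ bounds (3) by $V(n)$. So
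$$
R(n)\le\max\{f(n),\ R(n+1)+V(n)\}. \tag{5}
$$

For a given valley, write $d=b-a\ge2$, $m=\lfloor d/2\rfloor$ and $S=\sum_{r=m+1}^{2m}c_r$. The sum of $v_\lambda$ over the valley is
$$
\sum_{j=1}^{d-1}\big(c_{\max\{j,d-j\}}+c_{\max\{j+1,d-j\}}\big)
=\begin{cases}
4S+c_m-3c_{2m},& d=2m,\\
4S+c_{2m+1}-c_{m+1},& d=2m+1.
\end{cases}
$$
Both expressions are at most $4S$. By convexity $2c_r\le\int_{r-1}^r dx/x$ for $r\ge2$, so $4S\le2\log2$. There are at most $\frac12N_\lambda(f)$ valleys, so (4) gives
$$
\sum_nV(n)\le(\log2)\operatorname{var}f.
$$
By reflection, there is a weight $V^*\ge0$ with the same bound on its sum such that $L(n)\le\max\{f(n),\,L(n-1)+V^*(n)\}$.

**Step 2: counting crossings of $Mf$.** Fix $\lambda$ and split the set $\{Mf>\lambda\}$, which contains $\{f>\lambda\}$, into maximal intervals $I$. The $\lambda$-crossings of $Mf$ correspond to the finite ends of these intervals.

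Suppose first that $f>\lambda$ somewhere in $I$. If $I$ is bounded above, the last point of $I$ with $f>\lambda$ forms a crossing of $f$ with its right neighbour. The same holds on the left. So these intervals together contribute at most $N_\lambda(f)$ crossings.

Now suppose that $f\le\lambda$ on $I$. By (1), either $R$ or $L$ exceeds $\lambda$ at some point of $I$. Say $R$ does. By (2), $f$ exceeds $\lambda$ somewhere to the right of that point, so $I$ is bounded above. Let $n$ be the last point of $I$ with $R(n)>\lambda$. Then $R(n+1)\le\lambda$ and $f(n)\le\lambda$, so (5) gives
$$
\lambda\in J_n:=\{x\in\mathbb R: R(n+1)\le x<R(n+1)+V(n)\}.
$$
If instead $L$ exceeds $\lambda$ in $I$, the mirror argument gives $n\in I$ with
$$
\lambda\in J_n^*:=\{x\in\mathbb R: L(n-1)\le x<L(n-1)+V^*(n)\}.
$$
Different intervals $I$ give different points $n$, and each $I$ has at most two ends. Hence
$$
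N_\lambda(Mf)\le N_\lambda(f)+2\sum_n\big(\mathbf 1_{J_n}(\lambda)+\mathbf 1_{J_n^*}(\lambda)\big).
$$
Integrating in $\lambda$ gives
$$
\operatorname{var}Mf\le\operatorname{var}f+2\sum_n\big(V(n)+V^*(n)\big)\le(1+4\log2)\operatorname{var}f. \qquad ∎
$$

## 4. The real line

For $f:\mathbb R\to\mathbb R$, let $\operatorname{var}f$ be the supremum of $\sum_i|f(x_i)-f(x_{i-1})|$ over all finite sequences $x_0<\dots<x_k$. Put
$$
A(x,\rho)=\frac1{2\rho}\int_{x-\rho}^{x+\rho}|f|,\qquad \mathcal Mf(x)=\sup_{\rho>0}A(x,\rho).
$$

**Corollary 5.** *If $f:\mathbb R\to\mathbb R$ has bounded variation, then $\operatorname{var}\mathcal Mf\le(1+4\log2)\operatorname{var}f$.*

*Proof.* Assume $f\ge0$. For integers $q\ge1$ and $n$, put $f_q(n)=\int_{-1/2}^{1/2}f\big((n+y)/q\big)\,dy$. Then
$$
\operatorname{var}f_q\le\operatorname{var}f,\qquad
Mf_q(n)=\sup_{r\in\mathbb Z,\ r\ge0}A\Big(\frac nq,\frac{2r+1}{2q}\Big).
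$$
Fix $x_0<\dots<x_k$. By Dirichlet's simultaneous approximation theorem, there are a sequence $q\to\infty$ and integers $n_i=n_i(q)$ such that $qx_i-n_i\to0$ for every $i$. Uniformly in $\rho\ge1/(2q)$, we then have
$$
|A(n_i/q,\rho)-A(x_i,\rho)|\le|qx_i-n_i|\,\sup f\longrightarrow0.
$$
Since $A(x_i,\rho)$ is continuous in $\rho>0$, it follows that $Mf_q(n_i)\to\mathcal Mf(x_i)$. For large $q$ we have $n_0<\dots<n_k$, so Theorem 4 gives
$$
\sum_i|\mathcal Mf(x_i)-\mathcal Mf(x_{i-1})|
=\lim_q\sum_i|Mf_q(n_i)-Mf_q(n_{i-1})|
\le(1+4\log2)\operatorname{var}f. \qquad ∎
$$
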